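# Three brackets suffice: a sharp form of simplicity for the Lie algebras of Leavitt algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrams and Funk-Neubauer determined when the Lie algebra $[R,R]$ is simple for $R=M_d(L_K(n))$. We prove that whenever it is simple, every element $b$ can be obtained from every nonzero element $a$ as a single bracket $b=[[[a,x],y],z]$. Modulo the center, this holds for every purely infinite simple ring with local units. Two brackets do not suffice in general. Among non-Artinian simple rings with enough idempotents, the property characterizes pure infiniteness. We also extend the simplicity criterion itself to all associative rings and to the Leavitt path algebras of all graphs.

## 1. Introduction

Rings are associative but need not be unital. We write $[R,R]$ for the Lie ring spanned by the commutators $[u,v]=uv-vu$. The Leavitt algebra $L_K(n)$, $n\ge2$, is the unital algebra over a field $K$ with generators $s_i,t_i$ $(1\le i\le n)$ and relations $t_is_j=\delta_{ij}$, $\sum_i s_it_i=1$.

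### Previous results

Abrams and Funk-Neubauer [AF] proved that, for $R=M_d(L_K(n))$, the Lie algebra $[R,R]$ is simple if and only if $\operatorname{char}K$ divides $n-1$ and does not divide $d$. The strongest extensions I know are the following.

- Abrams and Mesyan [AM] treated simple Leavitt path algebras of row-finite graphs.
- Alahmedi and Alsulami [AA] treated row-finite graphs without assuming that the algebra is simple.
- Nam [N] treated simple Steinberg algebras of Hausdorff ample groupoids, including simple Leavitt path algebras of arbitrary graphs.

These results rest on a theorem of Herstein and are qualitative. They say that each $b$ is a sum of iterated brackets starting from a given $a\ne0$. They bound neither the number of summands nor their length. In a general simple Lie algebra, an element need not even be a single bracket [DKR].

Single commutators have recently been characterized in other settings. Cui and Ma [CM] proved that every nonscalar element of a unital purely infinite simple $C^*$-algebra is a commutator. Thom and Wang [TW] proved that every element of a continuous regular ring without nonzero abelian idempotents is a commutator. Neither theorem applies to Leavitt algebras, and neither allows an entry of the bracket to be prescribed.

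### New results

A nonzero Lie ring has the **three-bracket property** if, for all elements $a\neq0$ and $b$, it has elements $x,y,z$ with
$$b=[[[a,x],y],z].$$
This implies that it is simple and that each of its elements is a single bracket.

**Theorem 1.** Let $R=M_d(L_K(n))$, with $n\ge2$ and $d\ge1$, and let $\mathfrak g=[R,R]$.

1. $\mathfrak g$ has the three-bracket property if and only if $\operatorname{char}K$ divides $n-1$ and does not divide $d$. The quotient $\mathfrak g/(\mathfrak g\cap K)$ has it for all $K,n,d$.
2. The set of single commutators of $R$ is $\mathfrak g$ if $\operatorname{char}K>0$, and is $\mathfrak g\setminus K^\times$ if $\operatorname{char}K=0$.
3. Suppose that $\operatorname{char}K=0$, or that $\operatorname{char}K=2$ and $n$ is odd. Then there are nonscalar $a,b\in\mathfrak g$ such that $b\ne[[a,x],y]$ for all $x,y\in R$.

Part 3 covers all the simple Lie algebras of [AF] in characteristic 2. I do not decide whether two brackets suffice in odd characteristic.

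Theorem 1 comes from a general result. A ring has *local units* if each finite subset lies in $eRe$ for some idempotent $e$. An idempotent is *infinite* if it is equivalent to a proper subidempotent of itself. A simple ring is *purely infinite* if each nonzero right ideal contains an infinite idempotent.

**Theorem 2 (main theorem).** Let $R$ be a purely infinite simple ring with local units. For every noncentral $a\in R$ and every noncentral $b\in[R,R]$, there are $x,y,z\in[R,R]$ such that $b=[[[a,x],y],z]$.

By Theorem 1(3), the number three is optimal here. The theorem applies to unital purely infinite simple $C^*$-algebras, where $[R,R]=R$ by [P]. It therefore also strengthens the result of Cui and Ma quoted above.

There is a converse. Call a nonzero Lie ring *uniformly simple* if there is an $m$ such that, for every $a\ne0$, every element is a sum of at most $m$ brackets $[\cdots[[a,x_1],x_2]\cdots,x_k]$ with $1\le k\le m$.

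**Theorem 3.** Let $R$ be a non-Artinian simple ring with local units in which every nonzero right ideal contains a nonzero idempotent. Put $\bar{\mathfrak g}=[R,R]/([R,R]\cap Z(R))$. The following are equivalent:

1. $R$ is purely infinite;
2. $\bar{\mathfrak g}$ has the three-bracket property;
3. $\bar{\mathfrak g}$ is uniformly simple.

In Section 7 we characterize simplicity of $[R,R]$ for an arbitrary ring (Theorem 4). We then give an explicit criterion for $L_K(E)$ that assumes neither row-finiteness nor simplicity (Theorem 5). It also determines which infinite-dimensional Lie algebras $[L_K(E),L_K(E)]$ have the three-bracket property.

## 2. A one-term density lemma

Until the last paragraph of Section 4, $R$ is a **unital** purely infinite simple ring. Its center is a field, which we call $K$. We write $u\equiv v$ if $u-v\in[R,R]$, and we write $\sim$ for equivalence of idempotents.

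We use the following facts from [AGP, §§1–2].

- **(P1)** For each $z\neq0$ there are $q,p\in R$ with $qzp=1$.
- **(P2)** For each $r$ there are $s_i,t_i\in R$ $(1\le i\le r)$ with $t_is_j=\delta_{ij}$.
- **(P3)** Each nonzero idempotent $e$ is infinite, and $eRe$ is purely infinite simple. By Morita equivalence, $eRe$ has center $Ke$, and $K_0(eRe)\to K_0(R)$ is an isomorphism.
- **(P4)** Nonzero idempotents with the same class in $K_0(R)$ are equivalent.

**Lemma 2.1.** Let $V\subseteq R$ be a finite-dimensional $K$-subspace, and let $\phi_{ij}:V\to R$ be a finite array of $K$-linear maps. Then there are $q_i,p_j\in R$ with
$$q_ivp_j=\phi_{ij}(v)\qquad\text{for all } i,j\text{ and all } v\in V.$$

*Proof.* **Step 1.** For each finite set $F\subseteq R$ there are $q,p$ with $qp=1$ and $qFp\subseteq K$.

A map $z\mapsto qzp$ with $qp=1$ fixes $K$, and a composite of such maps is again one. So it suffices to treat one noncentral element $z$.

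The ring $R$ is generated by idempotents. Indeed, for an idempotent $f\ne0,1$, the sets $fR(1-f)$ and $(1-f)Rf$ consist of differences of idempotents, and they generate $R$ by simplicity. Hence some idempotent $f$ satisfies $(1-f)zf\neq0$.

By (P1) there are $q_0\in R(1-f)$ and $p\in fR$ with $q_0zp=1$. Also $q_0p=0$. Then $q=q_0z-q_0z^2pq_0$ satisfies $qp=1$ and $qzp=0$.

**Step 2.** Call $\lambda\in V^*$ *realizable* if some $q,p$ satisfy $qvp=\lambda(v)$ for all $v\in V$. Given $0\neq v\in V$, choose $q_0,p_0$ with $q_0vp_0=1$, and apply Step 1 to a basis of $q_0Vp_0$. This gives a realizable $\lambda$ with $\lambda(v)=1$. So the realizable functionals span $V^*$. Choose a basis $\lambda_1,\dots,\lambda_k$ of $V^*$ realized by pairs $(q_i,p_i)$.

**Step 3.** We can arrange that $q_iVp_j=0$ for $i\ne j$.

Suppose $z=q_ivp_j\neq0$ with $i\ne j$. Choose $u,w$ with $uzw=1$. Using (P2), make the replacements
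$$(q_i,p_i)\mapsto(t_1uq_i,\ p_izws_1),\qquad (q_j,p_j)\mapsto(t_2uzq_j,\ p_jws_2).$$
The new pairs realize the same functionals, and now $q_ivp_j=t_1s_2=0$. Every product $q_{i'}v'p_{j'}$ that was zero remains zero. Repeat for all $i\neq j$ and all $v$ in a basis of $V$.

**Step 4.** Any linear map $\phi:V\to R$ has the form $\phi(v)=\sum_i\lambda_i(v)z_i$. Then $\phi(v)=qvp$ for $q=\sum z_iq_i$ and $p=\sum p_i$. Apply this to $\phi(v)=\sum_{i,j}s_i\phi_{ij}(v)t_j$. The elements $t_iq$ and $ps_j$ satisfy the lemma. ∎

## 3. Zero diagonals

Call an idempotent **balanced** if it is nonzero and has class $0$ in $K_0(R)$. By (P4), any two balanced idempotents are equivalent. By (P3), every nonzero idempotent $e$ is an orthogonal sum $e'+e''$ with $e'\sim e$ and $e''$ balanced.

It follows that a balanced idempotent $e$ is a sum of $k$ orthogonal balanced idempotents, for every $k\ge1$. Hence $eRe$ contains a unital copy of $M_k(K)$ for every $k$. Taking $k=2$ gives $e\equiv2e$, so
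$$e\in[R,R]\quad\text{for every balanced } e. \tag{1}$$

We say that $b$ is **hollow on $e$** if $e$ is a finite sum of orthogonal balanced idempotents $e_i$ with $e_ibe_i=0$. By subdividing, the number of summands can be increased to any larger number. "Hollow" alone means hollow on $1$.

**Lemma 3.1.** For every nonzero idempotent $e$, we have $eRe\cap[R,R]=[eRe,eRe]$.

*Proof.* By (P1) there are $u\in Re$ and $v\in eR$ with $uv=1$. The map $z\mapsto vzu$ is a ring homomorphism $R\to eRe$, so it sends $[R,R]$ into $[eRe,eRe]$. For $z\in eRe$ we also have $vzu-z=[vz,eu]\in[eRe,eRe]$. The lemma follows. ∎

**Lemma 3.2.** If $1$ is balanced, then every element of $[R,R]$ is a sum of hollow elements.

*Proof.* Write $R=M_2(S)$ with $E_{11},E_{22}$ balanced. The sums of hollow elements form an additive group $\mathcal H$ that is invariant under conjugation. It contains $SE_{12}$ and $SE_{21}$. The familiar identity
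$$(1+vE_{21})\,uE_{12}\,(1-vE_{21})=\begin{pmatrix}-uv&u\\-vuv&vu\end{pmatrix}$$
shows that $\operatorname{diag}(uv,-vu)\in\mathcal H$ for all $u,v\in S$. So $\mathcal H$ contains all $\operatorname{diag}(u,-u)$ and all $\operatorname{diag}([u,v],0)$. It therefore contains every matrix whose diagonal sum lies in $[S,S]$, and every element of $[R,R]$ is such a matrix. ∎

The next result is an analogue of Fillmore's theorem on diagonals of matrices [F]. The two elementary conjugations at the end of the proof are also used in [CM, Lemma 2.1].

**Proposition 3.3.** Let $e$ be balanced. If $ebe\in[R,R]$ and $ebe\notin K^\times e$, then $b$ is hollow on $e$.

*Proof.* By (P3) and Lemma 3.1, we may pass to $eRe$. The case $ebe=0$ is trivial. So assume that $1$ is balanced and that $b\in[R,R]$ is noncentral.

Apply Lemma 2.1 to $V=K\oplus Kb$. We obtain $p_1,p_4,q_1,q_2,q_4$ such that, with $p_2=bp_1$,
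$$q_ip_j=\delta_{ij}\quad(i,j\in\{1,2,4\}),\qquad q_4bp_4=0.$$
After replacing $(q_4,p_4)$ by $(t_1q_4,p_4s_1)$, the idempotent $1-p_1q_1-p_2q_2-p_4q_4$ is nonzero. It is then balanced, so it equals $p_3q_3$ for some $p_3,q_3$ with $q_3p_3=1$.

Now $z\mapsto(q_izp_j)$ is an isomorphism $R\to M_4(R)$. The first column of the matrix $(b_{ij})$ of $b$ is $(0,1,0,0)^T$, and $b_{44}=0$. Thus
$$b_{22}+b_{33}=\sum_i q_ibp_i\equiv b\equiv0.$$
By Lemma 3.2 we can write $b_{22}+b_{33}=d_4+\dots+d_m$, with $m\ge4$ and each $d_j$ hollow. Put $d_3=0$.

Split $p_4q_4$ into $m-3$ orthogonal idempotents equivalent to $1$, keeping the first three pairs $(q_i,p_i)$. This identifies $R$ with $M_m(R)$. The first column of $b$ is now $(0,1,0,\dots,0)^T$, the entries $b_{22},b_{33}$ are unchanged, and $b_{jj}=0$ for $j\ge4$. Define
$$X=\sum_{j\ge3}(1-b_{2j})E_{1j},\qquad Y=\sum_{j\ge3}(d_j-b_{jj})E_{j2}.$$
Both have square zero.

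By the form of the first column, $bX=\sum_{j\ge3}(1-b_{2j})E_{2j}$ and $XbX=0$. The matrix $Xb$ is supported in the first row and has $(1,1)$-entry zero. Hence $b'=(1-X)b(1+X)$ has the same diagonal as $b$, and $b'_{2j}=1$ for $j\ge3$.

Consequently $b''=(1+Y)b'(1-Y)$ has diagonal entries
$$b''_{11}=0,\qquad b''_{22}=b_{22}-\sum_{j\ge3}(d_j-b_{jj})=0,\qquad b''_{jj}=d_j\quad(j\ge3).$$
All of these are hollow. So $b''$ is hollow, and so is its conjugate $b$. ∎

## 4. Proof of Theorem 2

We first construct a zero-diagonal decomposition of $b$ that is compatible with a commutator $[a,x]$.

**Proposition 4.1.** Let $a\in R$ and $b\in[R,R]$ be noncentral. There are $x\in[R,R]$ and orthogonal idempotents $e_0,g_1,g_2,h_1,h_2$ with sum $1$ such that:

1. with $g=g_1+g_2$ and $w=[a,x]$, we have $w\in gRg$ and $w^2=g$;
2. $e_0be_0=0$, and $g_jbh_j=h_jbg_j=0$ for $j=1,2$;
3. each of $g_1,g_2,h_1,h_2$ is balanced, and $b$ is hollow on each of them.

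*Proof.* **Choice of elements.** Let $\xi_1,\dots,\xi_k$ be a basis of $X=\operatorname{span}\{1,a,b,ab,ba\}$. Let $V$ be the span of all products of three elements of $X$. Choose functionals $\lambda,\mu,\lambda_1,\dots,\lambda_k$ on $V$ with
$$\lambda(1)=0,\quad\lambda(a)=1,\quad\lambda(b)\ne0,\qquad \mu(1)=1,\quad\mu(b)=0,\qquad\lambda_\alpha(\xi_\beta)=\delta_{\alpha\beta}.$$
This is possible because $a$ and $b$ have nonzero images in $V/K$.

Fix a balanced idempotent $\varepsilon$. By Lemma 2.1 there are elements $q_0,q_1,q_2,q'_1,\dots,q'_k$ and $p_0,p_1,p_2,p'_1,\dots,p'_k$ such that, for $v\in V$,
$$q_0vp_0=\mu(v),\qquad q_1vp_1=q_2vp_2=\lambda(v)\varepsilon,\qquad q'_\alpha vp_1=q_1vp'_\alpha=\lambda_\alpha(v)\varepsilon, \tag{2}$$
and **all other** products $qvp$ formed from these two lists are zero. Multiplying by $\varepsilon$, we may assume that every $q$ except $q_0$ lies in $\varepsilon R$, and that every $p$ except $p_0$ lies in $R\varepsilon$.

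**The idempotents $g_j$.** Put $x=p_1q_1+p_2q_2$. Since $q_1p_1=q_2p_2=0$, we have $x\in[R,R]$. For $j=1,2$ put
$$U_j=(ap_j,\ p_j),\qquad W_j=\begin{pmatrix}q_j\\-q_ja\end{pmatrix},\qquad w_j=U_jW_j=[a,p_jq_j].$$
By (2),
$$W_iU_j=\delta_{ij}\,G\varepsilon,\qquad\text{where } G=\begin{pmatrix}1&0\\-\lambda(a^2)&-1\end{pmatrix},\quad G^2=1.$$
Hence $w_1w_2=w_2w_1=0$ and $w_j^3=w_j$. So the elements $g_j=w_j^2=U_jGW_j$ are orthogonal idempotents, and assertion 1 holds. Moreover $g_jU_j=U_j$ and $W_jg_j=W_j$. Since $g_jR\cong(\varepsilon R)^2$, each $g_j$ is balanced.

**An idempotent separating $g_1$ from $g_2$.** Put
$$U=(\xi_1p_1,\dots,\xi_kp_1,\ p'_1,\dots,p'_k),\qquad W=(q'_1,\dots,q'_k,\ q_1\xi_1,\dots,q_1\xi_k)^T.$$
By (2), $WU=\Gamma\varepsilon$, where
$$\Gamma=\begin{pmatrix}I_k&0\\(\lambda(\xi_\alpha\xi_\beta))&I_k\end{pmatrix}\in GL_{2k}(K).$$
Thus $f=U\Gamma^{-1}W$ is an idempotent with $fU=U$ and $Wf=W$. It is balanced because $fR\cong(\varepsilon R)^{2k}$.

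Left multiplication by $f$ fixes $Xp_1$ and kills $Xp_2$. Right multiplication by $f$ fixes $q_1X$ and kills $q_2X$. The entries of $U_j$ and $bU_j$ lie in $Xp_j$, and those of $W_j$ and $W_jb$ lie in $q_jX$. Therefore
$$\begin{aligned}&fg_1=g_1f=g_1,\qquad fbg_1=bg_1,\qquad g_1bf=g_1b,\\ &fg_2=g_2f=0,\qquad fbg_2=g_2bf=0.\end{aligned}\tag{3}$$

**The remaining idempotents.** By (2), $n=p_0q_0$ is an idempotent equivalent to $1$ and orthogonal to both $f$ and $g_2$. Also
$$nbn=nbg_2=g_2bn=0. \tag{4}$$
Write $n=e_0+n_1+n_2$ as an orthogonal sum, with $e_0\sim1$ and $n_1,n_2$ balanced. Define
$$h_1=1-f-g_2-e_0-n_2,\qquad h_2=f-g_1+n_2.$$
Then $e_0,g_1,g_2,h_1,h_2$ are orthogonal idempotents with sum $1$. Each $h_j$ has class $0$ and satisfies $h_j\ge n_j$, so it is balanced.

Since $h_1$ is orthogonal to $f$, the first line of (3) gives $h_1bg_1=g_1bh_1=0$. Since $h_2\le f+n$, the second line of (3) together with (4) gives $h_2bg_2=g_2bh_2=0$. Finally, $e_0be_0=0$ by (4). This proves assertion 2.

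**Hollowness.** We check the hypotheses of Proposition 3.3. For an idempotent $e$ we have $ebe\equiv be$, and $be$ is additive in $e$. Writing $\operatorname{tr}$ for the sum of the diagonal entries, we have
$$bf\equiv\operatorname{tr}(\Gamma^{-1}WbU),\qquad bg_j\equiv\operatorname{tr}(GW_jbU_j).$$
By (2), both traces lie in $K\varepsilon$, which is contained in $[R,R]$ by (1). Also $b\equiv0$, and $be_0\equiv bn_2\equiv0$ by (4). Hence $g_jbg_j$ and $h_jbh_j$ lie in $[R,R]$.

The element $g_jbg_j$ is not in $Kg_j$, because $q_jg_jp_j=0$ whereas $q_j(g_jbg_j)p_j=\lambda(b)\varepsilon\neq0$. The element $h_jbh_j$ is not in $K^\times h_j$, because $n_jbn_j=0$. Proposition 3.3 now gives assertion 3. ∎

**Proof of Theorem 2.** Suppose first that $R$ is unital, and apply Proposition 4.1. Choose hollow decompositions of $g_j$ and $h_j$ with equally many summands. Pair each summand of $g_j$ with a summand of $h_j$.

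This gives orthogonal balanced idempotents $\gamma_i,\eta_i$ $(1\le i\le r)$ such that, with $e_i=\gamma_i+\eta_i$,
$$g=\sum_{i=1}^r\gamma_i,\qquad 1=\sum_{i=0}^re_i,\qquad e_ibe_i=0\quad(0\le i\le r).$$

As in [TW, §4], we use companion matrices so that the argument works over every field. Choose distinct monic irreducible polynomials $\pi_1,\dots,\pi_r\in K[\zeta]$, all different from $\zeta$. The ring $\gamma_iR\gamma_i$ contains a unital copy of $M_{\deg\pi_i}(K)$, so it contains a root $\theta_i$ of $\pi_i$.

Choose $u_i\in\gamma_iR\eta_i$ and $v_i\in\eta_iR\gamma_i$ with $u_iv_i=\gamma_i$ and $v_iu_i=\eta_i$. Put
$$c_0=0,\qquad c_i=\theta_iu_i+v_i\quad(i\ge1),\qquad c=\sum_i c_i.$$
For $i\ge1$ we have $c_i^2=\theta_i+v_i\theta_iu_i$. So the polynomials $F_0=\zeta$ and $F_i=\pi_i(\zeta^2)$ satisfy $F_i(c_i)=0$ in $e_iRe_i$. They are pairwise coprime.

Let $i\ne j$. On $e_iRe_j$, the map $[c,\cdot\,]$ equals $\ell-\rho$, where $\ell$ is left multiplication by $c_i$ and $\rho$ is right multiplication by $c_j$. These operators commute, and $F_i(\ell)=F_j(\rho)=0$. By coprimality, $F_j(\ell)$ is invertible. Since $\ell-\rho$ divides $F_j(\ell)-F_j(\rho)=F_j(\ell)$, it is invertible too.

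As $b\in\sum_{i\ne j}e_iRe_j$, we conclude that
$$b=[c,z]\qquad\text{for some } z\in\sum_{i\neq j}e_iRe_j\subseteq[R,R].$$

By construction, $c\in gR(1-g)+(1-g)Rg$. Hence $wcw=0$, and
$$[w,[w,c]]=w^2c+cw^2=gc+cg=c.$$
With $y=[w,c]\in[R,R]$, we obtain $b=[[w,y],z]=[[[a,x],y],z]$.

Now suppose that $R$ has local units but no identity. Choose an idempotent $e'$ with $a\in e'Re'$ and $b\in[e'Re',e'Re']$. Choose a strictly larger idempotent $e$. The corner $eRe$ is unital and purely infinite simple. In it, $a$ and $b$ are nonzero and not invertible, hence noncentral. Apply the unital case. ∎

## 5. Proof of Theorem 1

The ring $R=M_d(L_K(n))$ is purely infinite simple [AGP], and its center is $K$ [AF, Theorem C].

**Part 1.** The Lie algebra $\mathfrak g$ contains nonscalar elements, such as $s_1t_2E_{11}=[s_1,t_2]E_{11}$. By Theorem 2, $\mathfrak g/(\mathfrak g\cap K)$ has the three-bracket property. If $\mathfrak g$ is simple, then $\mathfrak g\cap K=0$, so $\mathfrak g$ itself has the property. Conversely, the property implies simplicity. Now apply the criterion of [AF].

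For the remaining parts we need an observation about characteristic $0$. Any given identity in $R$ involves only a finitely generated subfield $K'$ of $K$, and $K'$ embeds in $\mathbb C$. Represent the $s_i$ by Hilbert space isometries whose ranges form an orthogonal decomposition, and the $t_i$ by their adjoints. This gives a unital homomorphism from $M_d(L_{K'}(n))$ to the bounded operators on a nonzero Hilbert space. So the identity also holds for bounded operators.

**Part 2.** By Theorem 2, only nonzero scalars need attention. In characteristic $0$ they are not commutators, because the identity is not a commutator of bounded operators [W].

Suppose $\operatorname{char}K=p>0$ and $1\in\mathfrak g$. By [AF], either $p\nmid n-1$ or $p\mid d$. So $p$ divides $d+k(n-1)$ for some $k\ge0$. Then $R\cong M_{d+k(n-1)}(L_K(n))$ contains a unital copy of $M_p(K)$. There the identity is the commutator of differentiation and multiplication by $\zeta$ on $K[\zeta]/(\zeta^p)$.

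**Part 3, characteristic 2.** Since $n$ is odd, [AF, §2] provides a linear map $\tau:R\to K$ with $\tau(uv)=\tau(vu)$ and $\tau(E_{11})=1$. Take $a=s_1t_2E_{11}$ and $b=s_2t_1E_{11}$. These are nonscalar elements of $\mathfrak g$, and $\tau(ab)=1$.

Since $a^2=0$, we have $[a,[a,x]]=-2axa=0$. Hence
$$\tau\big(a\,[[a,x],y]\big)=\tau\big([a,[a,x]]\,y\big)=0.$$
So $b$ is not even a sum of elements $[[a,x],y]$.

**Part 3, characteristic 0.** We adapt Wielandt's argument [W]. From $\sum_i[t_i,s_i]=n-1$ we see that $1$ and $f=s_1t_1E_{11}$ lie in $\mathfrak g$. Put $\sigma=2f-1$, so that $\sigma^2=1$. Take $a=b=1+2\sigma$.

Suppose $b=[c,y]$ with $c=[a,x]$, and pass to bounded operators. Since $\sigma c=-c\sigma$, for $k\ge1$ we have
$$[c^k,y]=\sum_{i=0}^{k-1}c^{k-1-i}bc^i=\begin{cases}k\,c^{k-1}&k\text{ even},\\ c^{k-1}(k+2\sigma)&k\text{ odd}.\end{cases}$$
For odd $k$, the element $k+2\sigma$ is invertible because $k^2\neq4$. So $c^k=0$ always implies $c^{k-1}=0$, and therefore no power of $c$ vanishes. For even $k$, taking norms now gives $k\le2\|c\|\|y\|$. This fails for large $k$. ∎

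## 6. Proof of Theorem 3

A purely infinite simple ring contains $2\times2$ matrix units, so $\bar{\mathfrak g}\neq0$. Theorem 2 then gives $1\Rightarrow2$. The implication $2\Rightarrow3$ is trivial.

Assume that $\bar{\mathfrak g}$ is uniformly simple with constant $m$. Put $C=m2^m$ and $k=C+1$.

**Claim.** If $e_{ij}$ $(1\le i,j\le2k)$ are nonzero matrix units in $R$, then $f=\sum_{i\le k}e_{ii}$ is infinite.

The elements $a=e_{12}$ and $b=\sum_{i\le k}e_{i,k+i}$ lie in $[R,R]$, and $a$ is noncentral. Expanding brackets gives
$$b+z=\sum_{l=1}^Cu_lav_l$$
for some central $z$ and some $u_l,v_l\in R$. Multiply on the left by $f$ and on the right by $\sum_{i\le k}e_{k+i,i}$. This kills $z$ and gives $f=\sum_{l=1}^Cu_l'e_{11}v_l'$ for some $u'_l,v'_l$. Thus $fR\cong(e_{11}R)^{C+1}$ is isomorphic to a direct summand of $(e_{11}R)^C$. This proves the claim.

Suppose $R$ has a minimal right ideal. Then every nonzero corner is a matrix ring $M_l(D)$ over a division ring, so there are no infinite idempotents. The sizes $l$ are unbounded, since otherwise $R$ would equal a corner and be Artinian. This contradicts the claim.

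So $R$ has no minimal right ideals. By the hypothesis on right ideals, every nonzero idempotent splits into two nonzero orthogonal idempotents. Hence every nonzero idempotent $e$ is a sum of $2k$ nonzero orthogonal idempotents.

For nonzero idempotents $e',e''$, the modules $e'R$ and $e''R$ have isomorphic nonzero direct summands. To see this, take $0\ne u\in e'Re''$ and a nonzero idempotent $f'\in uR$. Then $f'R$ is a summand of $e'R$ and a projective quotient of $e''R$.

By induction, $e$ dominates $2k$ orthogonal, mutually equivalent, nonzero idempotents. By the claim, $eRe$ contains an infinite idempotent. Hence every nonzero right ideal contains one. ∎

## 7. Arbitrary rings and arbitrary graphs

We use two results of Herstein on a simple ring $S$.

- **(H1)** Every proper ideal of the Lie ring $[S,S]$ lies in $Z(S)$, unless $S$ has characteristic $2$ and dimension $4$ over its center [H, Theorem 1.13].
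- **(H2)** If $S$ is noncommutative, then $[S,S]$ generates $S$ as a ring [H, Corollary to Theorem 1.5].

Over a field, simplicity as a Lie ring is equivalent to simplicity as a Lie algebra [AM, Lemma 2].

**Theorem 4.** Let $R$ be any ring. Let $I$ be the ideal generated by $\mathfrak g=[R,R]$, and let $N=\{u\in I:uI=Iu=0\}$. Then $\mathfrak g$ is simple if and only if

(i) $I/N$ is a simple ring;

(ii) $\mathfrak g=[I,I]$;

(iii) $[I,I]\cap Z(I)=0$.

*Proof.* Suppose $\mathfrak g$ is simple. Then $\mathfrak g=[\mathfrak g,\mathfrak g]$ and $\mathfrak g$ has zero center. This gives (ii), (iii) and $I=I^2$.

We have $I=\mathfrak g+\mathfrak gR$. The identity $[u,v]r=[u,vr]-v[u,r]$, applied with $u,v\in\mathfrak g$, then gives $I=\mathfrak g+\mathfrak g^2$.

Let $J$ be a proper ideal of the ring $I$. It cannot contain $\mathfrak g$, so $J\cap\mathfrak g=0$, and hence $[J,I]=0$. For $j\in J$ and $u,v\in I$ we get $j[u,v]=[ju,v]=0$. Thus $J\mathfrak g=0$, and so $J\subseteq N$. Since $I=I^2\ne0$, this proves (i).

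Conversely, assume (i)–(iii) and put $S=I/N$. By (ii), $I=I^2$. By (ii) and (iii), $\mathfrak g\cong[S,S]$. This is nonzero because $I\neq0$.

If $Z(S)\neq0$, then the simple ring $S$ is unital. Any lift of its identity acts as an identity on $I^2=I$, so $N=0$. In all cases, therefore, $[S,S]\cap Z(S)=0$. This excludes the exceptional case of (H1), in which $1$ has reduced trace zero and lies in $[S,S]$. By (H1), $[S,S]$ has no nonzero proper ideals. By (H2), it is not abelian. ∎

Let $E=(E^0,E^1,s,r)$ be any directed graph. A vertex is *regular* if it emits a finite nonzero number of edges. The Leavitt path algebra $L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e=s(e)\,e\,r(e)$ and $e^*=r(e)\,e^*s(e)$ for $e\in E^1$. The further relations are
$$e^*f=\delta_{ef}\,r(e),\qquad v=\sum_{s(e)=v}ee^*\quad(v\text{ regular}).$$

A connected component consisting of one vertex with at most one loop contributes a commutative direct summand. Deleting such components does not change the Lie algebra. So assume that $E$ is nonempty and has no such components.

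Let $T$ be the set of vertices $v$ of either of the following two types:

- $v$ emits infinitely many edges and receives none;
- $v$ receives exactly one edge, and that edge is a loop $c_v$.

Put $H=E^0\setminus T$. Every non-loop edge ends in $H$, and every vertex of $T$ emits such an edge. So $H$ is nonempty and no edge leaves it. Let $E_H$ be the graph with vertex set $H$ and edge set $s^{-1}(H)$. For regular $v$ put
$$B_v=\sum_{s(e)=v}r(e)-v,\qquad\text{and let}\qquad\mathcal B=\operatorname{span}_K\{B_v:v\in H\text{ regular}\}.$$

**Theorem 5.** Let $L=L_K(E)$. The Lie algebra $[L,L]$ is simple if and only if

(a) $L_K(E_H)$ is simple;

(b) every $v\in T$ that carries a loop is regular and satisfies $B_v\in\mathcal B$;

(c) if $T=\emptyset$ and $E^0$ is finite, then $\sum_{v\in E^0}v\notin\mathcal B$.

Suppose these conditions hold. If $E_H$ contains a cycle, then $[L,L]$ has the three-bracket property. If $E_H$ is acyclic and $[L,L]$ is infinite-dimensional, then $[L,L]$ is not uniformly simple.

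The row-finite case of the first assertion is due to [AA], and our computation follows their outline. We use these known facts.

- Leavitt path algebras are semiprime [AAS, Proposition 2.3.1].
- A simple Leavitt path algebra is purely infinite if its graph has a cycle. Otherwise it is locally matricial, that is, a directed union of finite products of matrix algebras over $K$ [AAS, §3.1].
- A unital simple Leavitt path algebra has center $K$ [N, Theorem 3.3].
- For any graph, a linear combination of vertices is a sum of commutators if and only if it lies in the span of the $B_v$ [AM, Theorem 14].

*Proof.* Let $I$ be the ideal generated by $[L,L]$, and let $J$ be the ideal generated by $H$. Since $L$ is semiprime, we have $N=0$ in Theorem 4.

**Step 1: $J\subseteq I$.** A non-loop edge $e$ equals $[s(e),e]$, so $e$ and $r(e)=e^*e$ lie in $I$. If $w$ carries distinct loops $e,f$, then $w=f^*[f,e^*]e\in I$. Any other $w\in H$ receives no edges and is regular, so $w=\sum_{s(e)=w}ee^*\in I$.

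**Step 2: the structure of $J$.** The subalgebra $A=\sum_{v,w\in H}vLw$ is isomorphic to $L_K(E_H)$, by the graded uniqueness theorem [AAS, §2.2]. The ideal $J$ is spanned by the elements $\mu\nu^*$, where $\mu,\nu$ are paths with $r(\mu)=r(\nu)\in H$.

Let $F$ be the set of paths that meet $H$ exactly at their last vertex, including the vertices of $H$. Every path ending in $H$ has a unique initial segment in $F$. Also $\alpha^*\beta=\delta_{\alpha\beta}\,r(\alpha)$ for $\alpha,\beta\in F$. Hence
$$J=\bigoplus_{\alpha,\beta\in F}\alpha A\beta^*$$
is a ring of finitely supported matrices, with $(\alpha,\beta)$-entry in $r(\alpha)Ar(\beta)$.

Thus $J$ has local units and is Morita equivalent to $A$. It is unital exactly when $F$ is finite. Each vertex of $T$ starts infinitely many paths of $F$, so this happens exactly when $T=\emptyset$ and $E^0$ is finite.

The matrix trace $u\mapsto\sum_{\alpha\in F}\alpha^*u\alpha$ maps $[J,J]$ into $[A,A]$ and fixes each vertex of $H$. By [AM, Theorem 14],
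$$\operatorname{span}_K(H)\cap[J,J]=\mathcal B. \tag{5}$$

**Step 3: loops at infinite emitters.** Suppose $v\in T$ carries a loop and emits infinitely many edges. Send $v$ to the identity operator on $K^{(\mathbb N)}$, send $c_v$ to the forward shift and $c_v^*$ to the backward shift, and send all other generators to $0$. This is a noncommutative representation of $L$ that kills $J$. So $0\ne J\subsetneq I$, and $[L,L]$ is not simple by Theorem 4.

We may therefore assume that every $v\in T$ with a loop is regular.

**Step 4: the commutator space.** For such a vertex $v$, write $c=c_v$ and
$$\pi=[c^*,c]=\sum_{s(e)=v,\ e\ne c}ee^*\in J.$$
Then $\pi$ is an idempotent, $c^*\pi=\pi c=0$, and $\pi-B_v\in[J,J]$.

Modulo $J$, the algebra $L$ is spanned by $T$ and the powers of the $c_v$ and $c_v^*$. Since $J=J^2$, the identity $[z,uu']=[zu,u']+[u'z,u]$ gives $[L,J]\subseteq[J,J]$. The only other commutators to consider are
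$$[(c^*)^k,c^l]=\sum_{i=1}^{\min(k,l)}c^{\,l-i}\,\pi\,(c^*)^{k-i}.$$
Modulo $[J,J]$, a term $(c^i\pi)(\pi(c^*)^j)$ equals $\pi(c^*)^jc^i\pi=\delta_{ij}\pi$. Therefore $I=J$, and
$$[L,L]=[J,J]+\operatorname{span}_K\{B_v:v\in T\text{ carries a loop}\}. \tag{6}$$

**Step 5: conclusion.** By Step 2, condition (i) of Theorem 4 is equivalent to (a). By (5) and (6), condition (ii) is equivalent to (b).

Assume (a). If $J$ is not unital, then $Z(J)=0$. If $J$ is unital, then $J=L$ and its center is spanned by $\sum_{v\in E^0}v$. By (5), condition (iii) is therefore equivalent to (c). This proves the criterion.

When the criterion holds, $[L,L]=[J,J]$, and this meets $Z(J)$ trivially. If $E_H$ has a cycle, then $A$ is purely infinite simple. Hence so is $J$, and Theorem 2 gives the three-bracket property.

If $E_H$ is acyclic, then $A$ is locally matricial, and by Step 2 so is $J$. So $J$ is von Neumann regular and has no infinite idempotents. If it is infinite-dimensional, it has arbitrarily large families of nonzero orthogonal idempotents, so it is not Artinian. By Theorem 3, $[J,J]$ is then not uniformly simple. ∎

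**Example.** Let $w$ carry $n\ge2$ loops, and let a second vertex $v$ emit infinitely many edges to $w$. The graph is not row-finite and its algebra is not simple, so the graph criteria of [AM], [AA] and [N] do not apply to it. By Theorem 5, its Lie algebra is simple and has the three-bracket property over every field.
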